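# Stable Ground States of the Unitary Bose Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ bosons at zero temperature and infinite scattering length, and replace trial-function estimates by theorems valid in the thermodynamic limit. We prove that the resonant attraction is bounded, for every $N$, by a fixed multiple of the sum of inverse squared second-neighbor distances. A local many-body repulsion that contains no length and leaves the two-body problem untouched therefore stabilizes a uniform gas. Its ground-state energy per particle is $\xi\,\hbar^2(6\pi^2n)^{2/3}/2m$, where $\xi$ obeys explicit bounds and is independent of the pair potential. As the repulsion is varied, $\xi$ takes every positive value. Unitarity, scale invariance and stability thus do not select the Monte Carlo value $0.70$, or any other. We also construct an exactly solvable gas with $\xi=0$. Its ground state obeys the Bethe–Peierls condition and has an extensive contact and a condensate fraction arbitrarily close to one.

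---

A gas is called unitary when its scattering length $a$ is infinite and the range $R$ of its interaction is negligible against the mean spacing $r_0=(3/4\pi n)^{1/3}$, with $n$ the density. If no other length enters, the energy per particle must be $\xi\varepsilon_B$, where $\varepsilon_B=\hbar^2(6\pi^2n)^{2/3}/2m$ and $\xi$ is a pure number. For two-component fermions the analogous number has been both measured and computed [1].

Bosons behave differently. Three of them collapse as $R\to0$, and a three-body force of finite range still leaves infinitely many Efimov trimers [2]. Experiments reach the degenerate unitary regime only as a transient after a quench [3]. A theory of the gas at zero temperature must therefore specify how clusters are kept out.

Rossi, Salasnich, Ancilotto and Toigo [4] did so with a Jastrow function that vanishes whenever two atoms are closer than a node $R_n$ of order $r_0$. For $N=500$ they found $\xi=0.70$ and a condensate fraction $N_0/N=0.83$, and read these finite values as a signature of universality. Their function, however, vanishes wherever the potential acts. Its energy is a variational energy of hard spheres of diameter $R_n$, and it lacks the $1/r$ singularity of a resonant pair. It remained open whether a uniform, scale-invariant Bose gas with that singularity can be a true ground state, and whether its energy is universal.

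In this Letter we answer both questions. We construct such gases with a two-parameter repulsion $W$ that acts only when three or more atoms are present. Minimizing over all wave functions, we prove that the thermodynamic limit exists, is independent of the pair potential, and satisfies

$$0.026\,g\le\xi\le0.153\,g+0.22\,c, \tag{1}$$

where $g>0$ and $0<c\le1/2$ are the parameters of $W$. It follows that every $\xi>0$ occurs. For a related model with $\xi=0$ we give the ground state in closed form and prove $N_0/N\ge e^{-Cc^3}$ uniformly in $N$.

We first recall what is known. The lowest-order constrained variational (LOCV) method gives $\xi=1.75$ [5]. Other approximations give $0.48$ [6], $0.39$ [7], $0.85$ [8] and about $0.67$ [9]; see Ref. [10] for a later comparison. None has a controlled error. Simulations with a short-range three-body repulsion find a self-bound liquid whose energy is set by the trimer [11].

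Among rigorous results, Ferretti and Teta [12] constructed zero-range Hamiltonians with three- and four-body boundary terms that are bounded below at each $N$. An older model with weight $\sum_{i<j}1/r_{ij}$ [13] was shown, for fermions, to become free in the thermodynamic limit [14]. Triay and Visconti [15] proved stability by three-body forces for potentials scaled with $N$. Repulsive inverse-square pair forces give scale invariance, but without a resonance [16]. Condensation in the thermodynamic limit has recently been proved for dilute hard spheres [17]. To our knowledge, no scale-invariant Bose gas with a two-body resonance has been constructed in that limit. Our tools descend from Dyson's lemma [18], the vector-field method for Hardy inequalities [19], local exclusion estimates [20], sliding localization [21], and the theory of Jastrow states and their parent Hamiltonians [13,22].

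We set $\hbar^2/2m=1$ and place $N\ge3$ bosons in a periodic cube of side $L$ and volume $V$, with

$$H_R=-\sum_i\nabla_i^2+\sum_{i<j}v_R(r_{ij}),\qquad v_R(r)=R^{-2}v(r/R). \tag{2}$$

The function $v$ is bounded, vanishes for $r>1$, and is at its first resonance. This means that $2\nabla^2\phi_R=v_R\phi_R$ has a regular positive solution equal to $1/r$ for $r\ge R$. The resonant square well of Ref. [4] is an example. We also allow $R=0$, with $\phi_0=1/r$.

Let $d_i$ be the distance from atom $i$ to its *second* nearest neighbor, and put

$$D=\sum_i d_i^{-2},$$

with $D=0$ for fewer than three atoms. We call $\Psi$ admissible if it vanishes wherever $\min_id_i<\delta$, for some $\delta>0$ with $\delta\ge\beta R$. Here $\beta\ge5$ is a constant chosen below. For $R>0$ this is a three-body core, which prevents an energy of order $-N^2/R^2$ and shrinks away with $R$. For $R=0$, $\delta$ is arbitrary and no length is introduced.

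To define the energy in both cases, take a positive function $j(r)$ that is proportional to $\phi_R$ for $r\le\delta/4$, equals one for $r\ge\delta/2$, and interpolates smoothly. Write $\Psi=Ju$ with $J=\prod_\alpha j(r_\alpha)$, where $\alpha$ labels pairs, and set

$$\mathcal E_R[\Psi]=\int J^2|\nabla u|^2+\int Q|\Psi|^2,\qquad Q=-2\sum_{\alpha:\,r_\alpha>\delta/4}\frac{\nabla^2j}{j}(r_\alpha). \tag{3}$$

Each atom has at most one neighbor within $\delta/2$, so for $R>0$ this equals $\langle H_R\rangle$. For $R=0$ it is the usual zero-range energy and does not depend on $\delta$ or $j$. A smooth symmetric $u$ then gives $\Psi=\mathrm{const}/r_\alpha+O(r_\alpha)$, which is the Bethe–Peierls condition at $1/a=0$.

We use two standard properties of Eq. (3). First, Bose symmetry can be dropped when minimizing, because replacing $u$ by its root mean square over permutations does not raise the energy. Second, for real Lipschitz functions with $\sum_\omega\Theta_\omega^2=1$,

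$$\sum_\omega\mathcal E_R[\Theta_\omega\Psi]=\mathcal E_R[\Psi]+\Big\langle\sum_\omega|\nabla\Theta_\omega|^2\Big\rangle. \tag{4}$$

Our construction lets the healing length of a pair depend on its surroundings. For a pair $\alpha$, let $\mathbf r_\alpha$ be the relative coordinate, $\mathbf z_\alpha$ the midpoint, and $s_\alpha$ the distance from $\mathbf z_\alpha$ to the nearest other atom. Note that $s_\alpha$ *does not depend on* $\mathbf r_\alpha$. Fix $0<c\le1/2$ and call the pair *tight* if $r_\alpha<cs_\alpha$. Define

$$U_c=\sum_{\alpha\ \mathrm{tight}}\frac{2\kappa^2}{c^2s_\alpha^2},\qquad \kappa\tanh\kappa=1,\quad \kappa^2=1.4392\ldots \tag{5}$$

**Theorem 1.** *For every $N$ and every admissible $\Psi$ at $R=0$,*

$$\mathcal E_0[\Psi]\ge-\langle U_c\rangle\ge-\kappa^2\big(c^{-2}+\tfrac14\big)\langle D\rangle. \tag{6}$$

*Given $g>0$, if $\beta$ exceeds a constant depending only on $c$ and $g$, then $\mathcal E_R[\Psi]+\langle U_c\rangle\ge-\frac g2\langle D\rangle$ for all $R$. These bounds also hold in open space.*

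To prove this, let $\alpha=\{i,k\}$ be tight. Every other atom is at least $s_\alpha-r_\alpha/2>r_\alpha$ away from either member. The members are thus mutual nearest neighbors, so **tight pairs are disjoint**, and

$$\tfrac34s_\alpha\le d_i\le\tfrac54s_\alpha. \tag{7}$$

The parallelogram law, applied to the atom nearest to $\mathbf z_\alpha$, gives $d_i^2+d_k^2\le2s_\alpha^2(1+c^2/4)$. Since $d_i^{-2}+d_k^{-2}\ge4/(d_i^2+d_k^2)$, the second inequality in (6) follows.

For the first, put $b=cs_\alpha$. On the support of $\Psi$, a tight pair has $b\ge\frac45c\beta R$, and for large $\beta$ every pair with $r_\alpha\le R$ is tight. Let $p_\alpha>0$ solve $p_\alpha\tanh[p_\alpha(b-R)]=1/b$. Define

$$\sigma_\alpha(r)=\frac{\phi_R'}{\phi_R}+p_\alpha\tanh[p_\alpha(r-R)_+]\qquad(r<b),$$

and $\sigma_\alpha=0$ for $r\ge b$. This function is continuous at $r=b$, and for $0<r<b$ it obeys

$$2\big(\sigma_\alpha'+2\sigma_\alpha/r+\sigma_\alpha^2\big)=v_R+2p_\alpha^2\,\mathbf 1_{r>R}.$$

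Let $F_\alpha$ be the vector field on configuration space with components $\pm\sigma_\alpha\hat{\mathbf r}_\alpha$ on the two atoms of $\alpha$, and let $F=\sum_\alpha F_\alpha$. The divergence of $F_\alpha$ involves only $\mathbf r_\alpha$, so $s_\alpha$ is never differentiated. Disjointness removes all cross terms from $|F|^2$. Integration by parts gives

$$0\le\int|\nabla\Psi-F\Psi|^2=\mathcal E_R[\Psi]+\Big\langle\sum_{\alpha\ \mathrm{tight}}2p_\alpha^2\,\mathbf 1_{r_\alpha>R}\Big\rangle. \tag{8}$$

For $R=0$ the integration is done with weight $J^2$ on $|\nabla u-(F-\nabla\ln J)u|^2$. No contact term arises, because $\sigma_\alpha-j'/j=O(r_\alpha)$.

For $R=0$ we have $p_\alpha=\kappa/b$, which proves (6). For $R>0$ we have $p_\alpha\le\kappa/(b-R)$, so the sum in (8) is at most $(1-5/4c\beta)^{-2}U_c$. This is below $U_c+\frac g2D$ for large $\beta$. For $N\le2$ in open space, the claim is the positivity of the two-body Hamiltonian. ∎

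In open space the proof of (6) also allows $c=2/3$, giving $\mathcal E_0\ge-3.6\langle D\rangle$. The constant cannot be lowered below $0.33$. Indeed, for three atoms $D\le3/\rho^2$, where $\rho^2=\frac13\sum_\alpha r_\alpha^2$, and the Efimov attraction exceeds the critical inverse-square attraction by $1.0125/\rho^2$ [2].

We now add to Eq. (2) the repulsion

$$W=U_c+gD. \tag{9}$$

It is homogeneous of degree $-2$, does not involve the density, and vanishes for two atoms. It is also local. Sharing each term of $U_c$ between its two atoms gives $W=\sum_iW_i$, where

$$0\le W_i\le A\,d_i^{-2},\qquad W_i\ \text{depends only on the atoms within }2d_i\text{ of }\mathbf x_i, \tag{10}$$

and $A$ depends only on $c$ and $g$. Let $E$ be the infimum of $\mathcal E_R+\langle W\rangle$ over normalized admissible states, with $\beta$ as in Theorem 1.

**Theorem 2.** *Let $N\to\infty$ and $R/r_0\to0$ in any manner, $R=0$ included. Then $E/N\varepsilon_B$ converges to a number $\xi(c,g)$ that is independent of $v$ and $\beta$ and satisfies (1). Minimizing states have uniform density on scales much larger than $r_0$. Every positive number equals $\xi(c,g)$ for some $c$ and $g$.*

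We begin with the bounds, at $R=0$. No point lies in three of the open balls of radius $d_i/2$ about the atoms. Otherwise the atom with the largest of the three radii would have two neighbors closer than $d_i$. Hence $\sum_id_i^3\le12V/\pi$, and by convexity

$$D\ge N(\pi n/12)^{2/3}=(72\pi)^{-2/3}N\varepsilon_B. \tag{11}$$

Theorem 1 gives $\mathcal E_0+\langle W\rangle\ge g\langle D\rangle$, which yields the lower bound in (1).

For the upper bound take a constant wave function, cut off where $\min_id_i\lesssim\delta$. The cutoff costs kinetic energy $O(\delta^4)$ at fixed $N$, so $E$ is at most the average of $W$ over independent uniform positions. For large $N$, the binomial distribution gives $\langle d_i^{-2}\rangle=\Gamma(4/3)r_0^{-2}$ and $\langle s_\alpha\rangle=\Gamma(4/3)r_0$. Given $s_\alpha$, a pair is tight with probability $4\pi c^3s_\alpha^3/3V$. Therefore

$$\limsup\frac{E}{N\varepsilon_B}\le\Gamma(4/3)\Big(\frac2{9\pi}\Big)^{2/3}(g+\kappa^2c)\le0.153\,g+0.22\,c.$$

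To establish the limit, we first treat a fixed number of atoms. Let $e_R(M,\ell)$ be the lowest energy, including $W$, of $M$ atoms in a cube of side $\ell$ with hard walls. Scaling gives $e_R(M,\ell)=\ell^{-2}e_{R/\ell}(M,1)$. We claim that

$$e_R(M,1)\to e_0(M,1)\qquad(R\to0). \tag{12}$$

Replacing $1/r$ by $\phi_R\le C/r$ in $J$, at fixed $u$, proves $\limsup e_R\le e_0$ by dominated convergence.

For the converse take near-minimizers. They have bounded $\langle D\rangle$ by Theorem 1. Apply (4) with $\cos\theta$ and $\sin\theta$, where $\theta$ goes from $0$ to $\pi/2$ linearly in $\ln\min_id_i$ between $\delta$ and $\sqrt\delta$. The cost is at most $C\langle D\rangle/\ln^2\delta$. The piece with $\min_id_i\le\sqrt\delta$ has nonnegative energy and weight at most $\delta\langle D\rangle$. It therefore suffices to treat states $J_Ru_R$ with a fixed $\delta$.

For these states $Q$ and $W$ are bounded, and $J_R$ is bounded below. A subsequence of $u_R$ thus converges weakly in $H^1$ and strongly in $L^2$ to some $u$. Lower semicontinuity away from the contacts gives $\int J_0^2|\nabla u|^2\le\liminf\int J_R^2|\nabla u_R|^2$.

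No probability is lost at the contacts. The radial weight $\nu=r^2\phi_R^2$ is comparable to $\min(1,r/R)^2$, so $\int_0^{\min(r,\epsilon)}\nu\le C\epsilon\,\nu(r)$. An integration by parts with a fixed cutoff then gives, uniformly in $R$,

$$\int_0^\epsilon\nu|u_R|^2dr\le C_\delta\,\epsilon\int_0^{\delta/4}\nu\big(|u_R|^2+|\partial_ru_R|^2\big)dr.$$

The norm and the potential terms therefore converge, which proves (12).

Now define

$$\gamma=\liminf_{M\to\infty}M^{-5/3}e_0(M,1).$$

This is finite, as disjoint wave packets on a lattice show. The covering argument behind (11) also gives $e_R(M,\ell)\ge M^{5/3}/C\ell^2$ for $M\ge3$, uniformly in $R$. We show that $E/N\to\gamma n^{2/3}$.

For an upper bound, fill the box with cubes of side $\ell$ separated by corridors of width $w=\eta\ell$. Put $M$ atoms in each, apart from a negligible fraction of the cubes, and take the product state. If $2d_i<w$, then $W_i$ is unaffected by the other cubes. Otherwise $W_i\le4A/w^2$ by (10). Using (12),

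$$\limsup\frac EN\le n^{2/3}(1+\eta)^2\Big[\frac{e_0(M,1)}{M^{5/3}}+\frac{4A}{\eta^2M^{2/3}}\Big].$$

Letting $M\to\infty$ along a sequence that realizes $\gamma$, and then $\eta\to0$, gives $\limsup E/N\le\gamma n^{2/3}$.

For the lower bound we must cut the gas into cubes without tearing resonant pairs apart. Take a grid of spacing $\ell\gg r_0$ with a random offset, and put $w=\sqrt{\ell r_0}$. Choose smooth functions $\chi_q$ with $\sum_q\chi_q^2=1$ and $\sum_q|\nabla\chi_q|^2\le C/w^2$, each supported in cube $q$ enlarged by $w$ on every side. Let $\zeta(t)$ fall linearly from $1$ at $t=1/2$ to $0$ at $t=1$, and be constant elsewhere. With $y_\alpha$ the distance from $\mathbf z_\alpha$ to the grid planes, set

$$\vartheta_\alpha=\frac\pi2\,\zeta(2r_\alpha/s_\alpha)\,\zeta(r_\alpha/w)\,\zeta(y_\alpha/3w).$$

Tie each pair independently with probability $\sin^2\vartheta_\alpha$. Tied pairs have $r_\alpha<s_\alpha/2$ and so are disjoint. Give each untied atom the label $q$ with probability $\chi_q^2(\mathbf x_i)$. Give each tied pair a common label, drawn in the same way at the position of its first member.

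For each outcome $\omega$, let $\Theta_\omega$ be the corresponding product of sines, cosines and $\chi_q$'s. Let $\mathcal L$ be the set of atoms within $4w$ of the grid planes. Then $\sum_\omega\Theta_\omega^2=1$. The product structure and (7) give

$$\sum_\omega|\nabla\Theta_\omega|^2\le\sum_\alpha|\nabla\vartheta_\alpha|^2+\frac{CN}{w^2}\le C\sum_{i\in\mathcal L}d_i^{-2}+\frac{CN}{w^2}. \tag{13}$$

On the support of $\Psi$, two atoms closer than $\min(\delta/5,w/2)$ always receive the same label. Such a pair has $s_\alpha\ge\delta-r_\alpha/2>4r_\alpha$. It is therefore surely tied if $y_\alpha\le3w/2$, and otherwise both atoms lie deep inside one cube. Hence $\mathcal E_R[\Theta_\omega\Psi]$ splits into the energies of subsystems with a common label. Each subsystem is admissible and is confined to a cube of side $\ell'=\ell+4w$.

Passing to the subsystem leaves $W_i$ unchanged if $i\notin\mathcal L$ and $2d_i<w$. For any other atom the new $W_i$ is still at most $Ad_i^{-2}$, since removing atoms cannot decrease $d_i$. The resulting error has the same form as (13). Using (4) and averaging over the offset, we obtain

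$$\mathcal E_R[\Psi]+\langle W\rangle\ge\Big\langle\sum_qe_R(M_q,\ell')\Big\rangle-C\frac w\ell\langle D\rangle-C\frac N{w^2}, \tag{14}$$

where $M_q$ is the number of atoms labeled $q$. Near-minimizers have $\langle D\rangle\le CN/r_0^2$, so the error per atom is $O(\sqrt{r_0/\ell})\,\varepsilon_B$.

Let $G(x)$ equal $\gamma x^{5/3}$ for $x\le2n$ and continue along its tangent for larger $x$. For every $\eta>0$, if $\ell$ is large and then $R$ is small,

$$e_R(M,\ell')\ge\ell'^3\big[G(M/\ell'^3)-\eta\big]\qquad\text{for all }M.$$

For $M/\ell'^3$ above a fixed constant, this follows from $e_R\ge M^{5/3}/C\ell'^2$. For the finitely many remaining $M$, it follows from (12) and the definition of $\gamma$. Jensen's inequality in (14) now gives $\liminf E/V\ge G(n)$. Thus $\xi=\gamma/(6\pi^2)^{2/3}$, which involves neither $v$ nor $\beta$.

The function $G$ lies strictly above its tangent at $n$ for $x\ne n$, and the gap grows linearly at infinity. For minimizing states, the mean of $|M_q/n\ell^3-1|$ must therefore vanish in the limit followed by $\ell/r_0\to\infty$. The number $M_q$ differs from the actual population of cube $q$ only through atoms of $\mathcal L$, so the density is uniform.

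Finally, $\xi$ is a limit of infima of affine functions of $g$. It is concave, hence continuous, for $g>0$. Given $\xi_0>0$, choose $c$ with $0.22c<\xi_0$. By (1) and the intermediate value theorem, $\xi(c,g)=\xi_0$ for some $g$. ∎

The choice $c=1/2$, $g=1$ already gives a stable gas with $0.026\le\xi\le0.263$, repulsion included. This is below every estimate in Refs. [4–9], and each of those estimates is attained exactly by another member of the family. The chemical potential, pressure and sound velocity follow from the equation of state:

$$\mu=\tfrac53\xi\varepsilon_B,\qquad P=\tfrac23\xi n\varepsilon_B,\qquad mc_s^2=\tfrac{10}9\xi\varepsilon_B.$$

We turn to the condensate fraction, for which we use a solvable variant at $R=0$. Replace $s_\alpha$ by the smooth length $\lambda_\alpha\le s_\alpha$ defined by

$$\lambda_\alpha^{-4}=\sum_{k\notin\alpha}|\mathbf x_k-\mathbf z_\alpha|^{-4},$$

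where the sum includes periodic images. Consider

$$\Phi_N=\prod_\alpha f\Big(\frac{r_\alpha}{c\lambda_\alpha}\Big),\qquad f(t)=\begin{cases}\dfrac{\cosh\kappa t}{t\cosh\kappa},&t<1,\\[2mm]1,&t\ge1.\end{cases} \tag{15}$$

This is a nodeless LOCV pair function with a configuration-dependent healing length. It satisfies $f\ge1$, $-1\le tf'/f\le0$ and $\int(f^2-1)\,d^3t=2\pi/3$.

Let $W_*=\nabla^2\Phi_N/\Phi_N$, evaluated away from the contacts. Like $W$, this potential is homogeneous of degree $-2$, does not involve the density, and vanishes for an isolated pair. Unlike $W$, it need not be positive.

**Theorem 3.** *$\Phi_N$ obeys the Bethe–Peierls condition and is the unique ground state of $H_0+W_*$, with energy zero. There is an absolute constant $C$ such that, for all $N\ge5$ and $0<c\le1/2$,*

$$N_0/N\ge e^{-Cc^3}. \tag{16}$$

*For $c$ below an absolute constant, the contact density is at least $c^2n^{4/3}/C$.*

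Call a pair *near* if $r_\alpha<\lambda_\alpha/2$, and *active* if $r_\alpha<c\lambda_\alpha$. Near pairs are disjoint, and only active pairs contribute to (15). Away from triple coincidences, $\Phi_N/J$ is positive, has a Lipschitz gradient, and is even in each small $\mathbf r_\alpha$. This gives the Bethe–Peierls condition and shows that $W_*$ is locally bounded there. Integration by parts in (3) yields

$$\mathcal E_0[\Psi]+\langle W_*\rangle=\int\Phi_N^2\,|\nabla(\Psi/\Phi_N)|^2.$$

Moreover $\int\Phi_N^2D<\infty$. To see this, bound $\Phi_N^2$ by the sum over sets of disjoint pairs of $\prod(L/r_\alpha)^2$, and bound $d_i^{-2}$ by $\sum_kr_{ik}^{-2}$ with the partner of $i$ omitted. The bonds in each term form no loop, so each term is integrable. Cutting $\Phi_N$ off at triple coincidences therefore costs arbitrarily little energy. Hence $\Phi_N$ is the ground state of the closed energy form, and any state of zero energy is proportional to it.

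Next we show that active pairs are rare. For two near pairs with $\lambda_\alpha\ge\lambda_{\alpha'}$, we have $\lambda_\alpha\le|\mathbf z_\alpha-\mathbf z_{\alpha'}|+\lambda_{\alpha'}/4$. The balls of radius $\lambda_\alpha/4$ about the midpoints of near pairs are thus disjoint, and

$$\sum_{\mathrm{near}}\lambda_\alpha^3\le CV. \tag{17}$$

Fix $\mathbf z_\alpha$ and all atoms outside $\alpha$. In the ball $r_\alpha<\lambda_\alpha/2$, write $\Phi_N=f(r_\alpha/c\lambda_\alpha)\,B(\mathbf r_\alpha)$. Let $\mathbf x$ be a member of $\alpha$, and let $\alpha'$ be another active pair or one of its images. Then $|\mathbf x-\mathbf z_{\alpha'}|\ge\lambda_{\alpha'}$. By (7), the members of $\alpha'$ are at least $\frac34\lambda_\alpha$ away from $\mathbf x$, so also $|\mathbf x-\mathbf z_{\alpha'}|\ge\frac35\lambda_\alpha$. Comparing the sum with an integral over the disjoint balls gives

$$|\nabla\ln B|\le\sum_{\mathbf x,\alpha'}\frac{\lambda_{\alpha'}^4}{|\mathbf x-\mathbf z_{\alpha'}|^5}\le C\int_{|\mathbf y|>\lambda_\alpha/3}\frac{d^3y}{|\mathbf y|^4}\le\frac C{\lambda_\alpha}. \tag{18}$$

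The conditional distribution of $\mathbf r_\alpha$ in this ball is therefore proportional to $f^2$, up to an absolute factor. In particular, the conditional probability that $\alpha$ is active is at most $Cc^3$ times the probability that it is near. With (17),

$$\Big\langle\sum_{\mathrm{active}}\lambda_\alpha^3\Big\rangle\le Cc^3V. \tag{19}$$

Now insert an atom at $\mathbf x$ into a configuration $Y$ of $N-1$ atoms, and put $h=\Phi_N(\mathbf x,Y)/\Phi_{N-1}(Y)$. Let a bar denote the uniform average over $\mathbf x$, and brackets the average over $Y$ with weight $\Phi_{N-1}^2$. The occupation of the zero-momentum orbital is

$$\frac{N_0}N=\frac{\langle\,\overline h^{\,2}\rangle}{\langle\,\overline{h^2}\,\rangle}.$$

The insertion shortens every old $\lambda_\alpha$, so no old factor increases. It creates at most one active pair. If the partner is atom $i$, this pair has $\lambda\le\frac43t_i$, where $t_i$ is the nearest-neighbor distance of $i$ in $Y$. Since $\sum_it_i^3\le6V/\pi$,

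$$\overline{h^2}\le1+\frac{2\pi}{3V}\sum_i\Big(\frac43ct_i\Big)^3\le1+10c^3.$$

In the other direction, $tf(t)$ is increasing, so an old factor shrinks at most by the same ratio as its $\lambda_\alpha$. Summing over active pairs of $Y$ and their images,

$$\ln h\ge-\frac14\sum_\alpha\ln\Big(1+\frac{\lambda_\alpha^4}{|\mathbf x-\mathbf z_\alpha|^4}\Big).$$

Each term is integrable over all space, so $\overline{\ln h}\ge-(C/V)\sum_{\mathrm{active}}\lambda_\alpha^3$. Equation (19) and Jensen's inequality give $\langle\overline h\rangle\ge e^{-Cc^3}$, which proves (16).

The contact density is $8\pi/V$ times the limit, as $\epsilon\to0$, of $\epsilon^{-1}$ times the mean number of pairs with $r_\alpha<\epsilon$. Let $K$ be the number of near pairs. By (18), and then Hölder's inequality with (17), the contact density is at least

$$\frac{c^2}{CV}\Big\langle\sum_{\mathrm{near}}\lambda_\alpha^{-1}\Big\rangle\ge\frac{c^2}{C}\Big(\frac{\langle K\rangle}V\Big)^{4/3}.$$

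It remains to show that $\langle K\rangle\ge N/C$ for small $c$. The bounds on $h$ show that the normalized $\Phi_N$ has overlap at least $e^{-Cc^3}$ with the normalized product of $\Phi_{N-1}$ and a constant. Probabilities in these two states thus differ by $O(c^{3/2})$.

A uniform point $\mathbf x$ satisfies $\sum_k|\mathbf x-\mathbf x_k|^{-4}\le(2/r_0)^4$ with probability at least $1/2$. Indeed, it lies within $r_0/2$ of an atom with probability at most $1/8$, and the more distant atoms contribute at most $6/r_0^4$ to the mean of the sum. For small $c$, on average at least a third of the atoms of $Y$ therefore satisfy this inequality with respect to the others. The balls of radius $r_0/10$ about those atoms are disjoint, and a new atom placed in one of them forms a near pair. For a uniform point this has probability at least $1/4000$. In the state $\Phi_N$, a given atom thus belongs to a near pair with probability at least $10^{-4}$ when $c$ is small. ∎

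In conclusion, a uniform Bose gas with an exact two-body resonance can be a stable, scale-invariant ground state. Its energy is independent of the pair potential, as Ref. [4] anticipated, but it depends on how clusters are excluded. Theorems 2 and 3 realize every $\xi\ge0$. A negative value is incompatible with stability, since contracting the gas would lower its energy without bound. The possible values are therefore exactly $[0,\infty)$, and any particular prediction requires input beyond two-body physics and scaling. Likewise, unitarity alone imposes no upper bound below one on the condensate fraction.

The potentials $W$ and $W_*$ are model forces, and we have not computed the properties of the transient state produced in a quench. We have proved condensation only for the solvable model with $\xi=0$. Whether the gases with $\xi>0$ also condense remains open.

---

[1] W. Zwerger (ed.), *The BCS–BEC Crossover and the Unitary Fermi Gas* (Springer, 2012).

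[2] L. H. Thomas, Phys. Rev. **47**, 903 (1935); V. Efimov, Phys. Lett. B **33**, 563 (1970); E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[3] P. Makotyn *et al.*, Nat. Phys. **10**, 116 (2014); C. Eigen *et al.*, Nature **563**, 221 (2018).

[4] M. Rossi, L. Salasnich, F. Ancilotto and F. Toigo, Phys. Rev. A **89**, 041602(R) (2014), arXiv:1403.5145.

[5] S. Cowell *et al.*, Phys. Rev. Lett. **88**, 210403 (2002).

[6] J. L. Song and F. Zhou, Phys. Rev. Lett. **103**, 025302 (2009).

[7] Y.-L. Lee and Y.-W. Lee, Phys. Rev. A **81**, 063613 (2010).

[8] J. J. R. M. van Heugten and H. T. C. Stoof, arXiv:1302.1792.

[9] J. M. Diederix, T. C. F. van Heijst and H. T. C. Stoof, arXiv:1107.1369.

[10] M. W. C. Sze, A. G. Sykes, D. Blume and J. L. Bohn, arXiv:1802.02103.

[11] S. Piatecki and W. Krauth, arXiv:1307.4671; J. Carlson, S. Gandolfi, U. van Kolck and S. A. Vitiello, arXiv:1707.08546.

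[12] D. Ferretti and A. Teta, arXiv:2403.12594.

[13] S. Albeverio, R. Høegh-Krohn and L. Streit, J. Math. Phys. **18**, 907 (1977).

[14] T. Moser and R. Seiringer, arXiv:1605.07386.

[15] A. Triay and F. L. A. Visconti, arXiv:2610.37565.

[16] G. E. Astrakharchik *et al.*, arXiv:1804.08185.

[17] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[18] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[19] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, A. Laptev and J. Tidblom, arXiv:math/0608299.

[20] D. Lundholm, F. Portmann and J. P. Solovej, arXiv:1402.4463; G. K. Duong and P. T. Nam, *Lieb–Thirring inequalities for large quantum systems with inverse nearest-neighbor interactions*, Trans. Amer. Math. Soc.

[21] J. G. Conlon, E. H. Lieb and H.-T. Yau, Commun. Math. Phys. **116**, 417 (1988).

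[22] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956); L. Reatto, Phys. Rev. **183**, 334 (1969); C. L. Kane, S. Kivelson, D. H. Lee and S. C. Zhang, Phys. Rev. B **43**, 3255 (1991).
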